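\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Co}{\mathbf{Co}}
\newcommand{\SUB}{\mathbf{SUB}}
\DeclareMathOperator{\Ji}{Ji}
\newcommand{\DD}{\mathbin{D}}
\newcommand{\es}{\varnothing}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\St}{\textup{(S)}}
\newcommand{\Ud}{\textup{(U)}}
\newcommand{\Bo}{\textup{(B)}}
\newcommand{\Stf}{\textup{(S$_{\mathrm f}$)}}
\newcommand{\Udf}{\textup{(U$_{\mathrm f}$)}}
\newcommand{\Bof}{\textup{(B$_{\mathrm f}$)}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{SWthm}{Theorem}
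\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Order-convex sets and pairs of ideals]
{Sublattices of lattices of order-convex sets.\\
A short proof by pairs of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Co(P)$ be the lattice of order-convex subsets of a poset~$P$.
M.~Semenova and F.~Wehrung proved that three identities, \St, \Ud, and
\Bo, characterize the lattices embeddable into some $\Co(P)$. We give a
short, self-contained proof. The elements of our poset are pairs of
ideals, compared by inclusion in the first coordinate and by reverse
inclusion in the second.

The embedding preserves whichever bounds exist, and the tree-like form
of the theorem follows by unfolding the poset. For a finite lattice with
$n$ join-irreducible elements we obtain $|P|\leq 2n$, where the original
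bound was $2n^2-5n+4$. The new bound is optimal for every $n\geq6$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A subset of a poset $\seq{P,\utr}$ is \emph{order-convex} if it contains
every element that lies between two of its elements. Ordered by
inclusion, these subsets form a lattice $\Co(P)$. G.~Birkhoff and
M.\,K.~Bennett~\cite{BB} described such lattices up to isomorphism, and
K.\,V.~Adaricheva, V.\,A.~Gorbunov, and V.\,I.~Tumanov
\cite[Problem~3]{AGT} asked for a description of the sublattices of the
finite ones. M.~Semenova and F.~Wehrung gave the answer, with no
finiteness assumption, in terms of three identities that we recall in
Section~\ref{S:Identities}.

\begin{SWthm}[{\cite[Theorem~6.7]{SW1}}]
The lattices embeddable into some $\Co(P)$ are exactly those that
satisfy \St, \Ud, and \Bo. The embedding can be chosen to preserve the
existing bounds and, for a finite lattice with $n$ join-irreducible
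elements, so that $|P|\leq2n^2-5n+4$.
\end{SWthm}

The only earlier proof known to us is the original one, whose tools are
developed further in \cite{SW2,SW3}. It passes to the filter lattice,
builds a covering relation from minimal join-covers there, and takes the
transitive closure. One must then show that this closure is
antisymmetric and that the representing sets are convex. Both statements
concern paths of arbitrary length, and they require the theory of
Stirlitz tracks and a reduction of paths to a normal form
\cite[Sections~5 and~6]{SW1}.

We define the ordering outright, so that both statements become
immediate. The definition is suggested by the following observation.
Suppose that $L$ is already a sublattice of some $\Co(T)$. For $t\in T$,
put
\[
I_t=\setm{X\in L}{\text{no }x\in X\text{ satisfies }t\utr x},\quad
J_t=\setm{X\in L}{\text{no }x\in X\text{ satisfies }x\utr t}.
\]
These are ideals of $L$, and the complement of their union consists of
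the members of $L$ that contain~$t$. As $t$ moves up, $I_t$ grows and
$J_t$ shrinks. For an abstract lattice $L$ we therefore take as points
certain pairs of ideals whose union is the complement of a filter, and
we put
\begin{gather*}
\seq{I,J}\utr\seq{I',J'}\iff I\subseteq I'\text{ and }J\supseteq J',\\
\varphi(a)=\setm{\seq{I,J}}{a\notin I\text{ and }a\notin J}.
\end{gather*}
Then $\utr$ is a partial ordering, and $\varphi(a)$ is convex because it
is the intersection of a lower set with an upper set. Two things remain
to be proved. The identities \Ud\ and \Bo\ provide enough points
(Lemma~\ref{L:Two}), and \St\ makes $\varphi$ preserve joins
(Lemma~\ref{L:Up}). The main theorem (Theorem~\ref{T:Main}) follows. Its
proof involves no paths, no join-dependency relation, and no extension
of $L$, and Zorn's Lemma is the only result that it quotes.

The construction yields at most two points for each join-irreducible
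element of a finite lattice. This answers affirmatively the question in
\cite[Problem~5]{SW1} whether a linear bound exists. Two further
sections are not needed for the main theorem: Section~\ref{S:Tree}
recovers the tree-like representation \cite[Theorem~7.7]{SW1}, and
Section~\ref{S:Sharp} shows that our bound is optimal.

Several ingredients are borrowed. The identities and their validity in
$\Co(P)$ come from \cite[Section~4]{SW1}, and our Lemma~\ref{L:Rules}
adapts to filters the ``join-irreducible interpretations'' given there.
Lemma~\ref{L:Two} is a counterpart, for ideals, of the Udav--Bond
partition \cite[Proposition~5.1]{SW1}. The idea that \St\ transmits an
orientation appears in \cite[Lemma~5.2]{SW1}. Representing a lattice by
sets of filters or ideals goes back to M.\,H.~Stone~\cite{St}, G.~Birkhoff
and O.~Frink~\cite{BF}, and H.\,A.~Priestley~\cite{Pr}; filters maximal
with respect to missing an ideal are the basic tool of
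A.~Urquhart~\cite{Ur}.

\section{Basic concepts}\label{S:Basic}

Let $P$ be a poset. Meets in $\Co(P)$ are intersections, and
$p\in X\vee Y$ if and only if $q\utr p\utr r$ for some
$q,r\in X\cup Y$. A convex set that does not contain $p$ cannot have
elements both below and above~$p$. Hence $p$ belongs to
$(X\vee Y)\setminus(X\cup Y)$ exactly when one of $X$, $Y$ has an element
below $p$ and none above, while the other has an element above $p$ and
none below. We then say that $X$ and $Y$ are \emph{on opposite sides}
of~$p$, namely the lower side and the upper side.

Let $L$ be a lattice. An \emph{ideal} of $L$ is a lower set closed under
binary joins; \emph{it may be empty}. A \emph{filter} is a nonempty
upper set closed under binary meets.

\begin{lemma}\label{L:Union}
If $I$, $J$, $K$ are ideals and $K\subseteq I\cup J$, then
$K\subseteq I$ or $K\subseteq J$.
\end{lemma}

\begin{proof}
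If $x\in K\setminus I$ and $y\in K\setminus J$, then
$x\vee y\in K\setminus(I\cup J)$.
\end{proof}

For a nonempty ideal $I$, a filter is \emph{$I$-maximal} if it is maximal
among the filters disjoint from~$I$. By Zorn's Lemma, each
$a\in L\setminus I$ belongs to an $I$-maximal filter. We call a filter
\emph{irreducible} if it is $I$-maximal for some nonempty ideal~$I$.

If $L$ is finite, the least element of an $I$-maximal filter is minimal
in $L\setminus I$. It is nonzero and all smaller elements lie in $I$, so
it belongs to the set $\Ji(L)$ of join-irreducible elements. Thus a
finite lattice $L$ has at most $|\Ji(L)|$ irreducible filters.

\begin{lemma}\label{L:Small}
Let $F$ be an $I$-maximal filter, let $f_0\in F$, and let
$x_1,\dots,x_k\in L\setminus F$. Then some $f\in F$ satisfies
$f\leq f_0$ and $f\wedge x_i\in I$ for all~$i$.
\end{lemma}

\begin{proof}
The filter generated by $F\cup\set{x_i}$ meets $I$, so
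$f_i\wedge x_i\in I$ for some $f_i\in F$. Take
$f=f_0\wedge f_1\wedge\dots\wedge f_k$.
\end{proof}

\begin{lemma}\label{L:Joinand}
Let $F$ be an irreducible filter, and let $t_1,\dots,t_k\colon L\to L$
be isotone maps with $t_i(x)\leq x$ for all $i$ and $x$. If
$t_1(f)\vee\dots\vee t_k(f)\in F$ for all $f\in F$, then one of the $t_i$
maps $F$ into~$F$.
\end{lemma}

\begin{proof}
Let $F$ be $I$-maximal, and suppose that for each $i$ there is
$f_i\in F$ with $t_i(f_i)\notin F$. Lemma~\ref{L:Small} gives $f\in F$,
below all the $f_i$, such that $f\wedge t_i(f_i)\in I$ for all~$i$. As
$t_i(f)\leq f\wedge t_i(f_i)$, the join of the $t_i(f)$ lies in $I$,
hence outside $F$, a contradiction.
\end{proof}

\section{The three identities}\label{S:Identities}

Here are the Stirlitz, Udav, and Bond identities of~\cite{SW1}. In the
first one, $b'$ abbreviates $b\wedge(b_0\vee b_1)$.
\begin{equation}
f\wedge(b'\vee c)=(f\wedge b')\vee\bigvee_{i<2}
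\Bigl(f\wedge(b_i\vee c)\wedge\bigl((b'\wedge(f\vee b_i))\vee c\bigr)\Bigr),
\tag{S}
\end{equation}
\begin{multline}
f\wedge(x_0\vee x_1)\wedge(x_1\vee x_2)\wedge(x_0\vee x_2)\\
=\bigl(f\wedge x_0\wedge(x_1\vee x_2)\bigr)\vee
\bigl(f\wedge x_1\wedge(x_0\vee x_2)\bigr)\vee
\bigl(f\wedge x_2\wedge(x_0\vee x_1)\bigr),\tag{U}
\end{multline}
\begin{multline}
f\wedge(a_0\vee a_1)\wedge(b_0\vee b_1)
=\bigvee_{i<2}\Bigl(\bigl(f\wedge a_i\wedge(b_0\vee b_1)\bigr)\vee
\bigl(f\wedge b_i\wedge(a_0\vee a_1)\bigr)\Bigr)\\
\vee\bigvee_{i<2}\bigl(f\wedge(a_0\vee a_1)\wedge(b_0\vee b_1)\wedge
(a_0\vee b_i)\wedge(a_1\vee b_{1-i})\bigr).\tag{B}
\end{multline}
As in \cite{SW1}, the variety that they define is called $\SUB$.

\subsection{The identities in $\Co(P)$}
The easy half of the theorem is \cite[Lemmas~4.1, 4.5, and~4.7]{SW1}. We
include the argument for completeness.

\begin{lemma}\label{L:Nec}
For every poset $P$, the lattice $\Co(P)$ belongs to $\SUB$.
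\end{lemma}

\begin{proof}
In each identity, every joinand on the right is below the left side in
any lattice. So let the variables denote convex sets, and let $p$ belong
to the left side. We find a joinand on the right that contains~$p$.

\St. If $p\in b'$, the first joinand contains $p$; if $p\in c$, the other
two do. Otherwise, up to reversing the ordering, $q\utr p\utr r$ with
$q\in b'$ and $r\in c$. As $q\in b_0\vee b_1$, there are $i<2$ and
$s\in b_i$ with $s\utr q$. Then $p\in b_i\vee c$ and
$q\in b'\wedge(f\vee b_i)$, so the joinand indexed by $i$ contains~$p$.

\Ud. Three sets cannot be pairwise on opposite sides of~$p$. Hence $p$
belongs to some $x_i$, and thus to the corresponding joinand.

\Bo. If $p$ belongs to some $a_i$ or $b_i$, it belongs to one of the
first four joinands. Otherwise $a_0$, $a_1$ are on opposite sides of $p$,
and so are $b_0$, $b_1$. Choose $i$ with $b_i$ opposite to $a_0$. Then
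$p\in(a_0\vee b_i)\wedge(a_1\vee b_{1-i})$, so one of the last two
joinands contains~$p$.
\end{proof}

\subsection{The identities at an irreducible filter}

\begin{lemma}\label{L:Rules}
Every irreducible filter $F$ of a lattice $L\in\SUB$ has the following
properties, for all $c,g,u,v,x,y,z\in L$.
\begin{itemize}
\item[\Udf] If $x\vee y$, $y\vee z$, $x\vee z\in F$, then one of $x$,
$y$, $z$ belongs to~$F$.
\item[\Bof] If $x\vee y$, $u\vee v\in F$ and $x,y,u,v\notin F$, then
$x\vee u\in F$ or $x\vee v\in F$.
\item[\Stf] If $g\leq x\vee y$, $g\notin F$, and $g\vee c\in F$, then
there is $w\in\set{x,y}$ such that $w\vee c\in F$ and
$(g\wedge(f\vee w))\vee c\in F$ for all $f\in F$.
\end{itemize}
\end{lemma}

\begin{proof}
Substitute $\seq{x,y,z}$ for $\seq{x_0,x_1,x_2}$ in \Ud,
$\seq{x,y,u,v}$ for $\seq{a_0,a_1,b_0,b_1}$ in \Bo, and $\seq{g,x,y}$
for $\seq{b,b_0,b_1}$ in \St, so that $b'=g$. Under the respective
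hypotheses, each identity takes the form
\[
f\wedge s=t_1(f)\vee\dots\vee t_k(f)\qquad(f\in L),
\]
where $s$ is a fixed element of $F$, and the $t_i$ are isotone with
$t_i(f)\leq f$. By Lemma~\ref{L:Joinand}, one and the same joinand
belongs to $F$ for all $f\in F$, and then so does each of its meetands.
For \Ud\ this gives the conclusion. For \Bo\ the hypothesis excludes the
first four joinands, for \St\ it excludes the first one, and in both
cases each remaining joinand gives the conclusion.
\end{proof}

\section{Pairs of ideals}\label{S:Points}

In this section and up to Theorem~\ref{T:Main}, $L$ is an arbitrary
member of $\SUB$.

\begin{definition}\label{D:Point}
A \emph{point} of $L$ is a pair $p=\seq{I,J}$ of ideals such that
\begin{enumerate}
\item the set $F_p=L\setminus(I\cup J)$ is an irreducible filter;
\item if $I$ and $J$ are both nonempty, then neither contains the other.
\end{enumerate}
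Let $P_L$ be the set of all points, partially ordered by
\[
\seq{I,J}\utr\seq{I',J'}\iff I\subseteq I'\text{ and }J\supseteq J'.
\]
The \emph{mirror image} of $p=\seq{I,J}$ is the point $p^*=\seq{J,I}$.
\end{definition}

The map $p\mapsto p^*$ reverses the ordering, and $F_{p^*}=F_p$.

\subsection{Finding points with Udav and Bond}

\begin{lemma}\label{L:Two}
For every irreducible filter $F$ there is a point $p$ with $F_p=F$. It
is unique up to mirror image.
\end{lemma}

\begin{proof}
If $L\setminus F$ is an ideal, take $p=\seq{L\setminus F,\es}$.
Otherwise, choose $x,y\notin F$ with $x\vee y\in F$, and put
\[
I=\setm{u\in L}{u\vee x\notin F},\qquad
J=\setm{u\in L}{u\vee y\notin F}.
\]
These are lower sets disjoint from $F$, with $x\in I\setminus J$ and
$y\in J\setminus I$. By \Udf, their union is $L\setminus F$.

Let $u,v\in I$, so that $u'=u\vee x$ and $v'=v\vee x$ lie outside~$F$. If
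$u'\vee v'\in F$, then \Bof\ puts $x\vee u'=u'$ or $x\vee v'=v'$ in $F$,
a contradiction. Hence $u\vee v\in I$. So $I$ is an ideal, and by
symmetry so is~$J$. Thus $p=\seq{I,J}$ is as required.

For uniqueness, note that by Lemma~\ref{L:Union} the nonempty
coordinates of any point $p$ are exactly the ideals maximal among those
contained in $L\setminus F_p$.
\end{proof}

\subsection{Moving up with Stirlitz}

\begin{lemma}\label{L:Up}
Let $p=\seq{I,J}$ be a point, let $a\in J\setminus I$, and let
$b\in I\setminus J$. Then there is a point $q$ with $p\utr q$ such that
$F_q$ is $I$-maximal and contains~$a$.
\end{lemma}

\begin{proof}
Choose an $I$-maximal filter containing~$a$. By Lemma~\ref{L:Two}, it
equals $F_q$ for some point $q=\seq{I',J'}$. Then $I\subseteq I'\cup J'$.
By Lemma~\ref{L:Union}, after replacing $q$ by $q^*$ if necessary, we
have $I\subseteq I'$. It remains to prove that $J'\subseteq J$.

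Suppose not. Then $I'$ and $J'$ are both nonempty, so neither contains
the other. Using Lemma~\ref{L:Union} for the second choice, pick
\[
x\in I'\setminus J'\qquad\text{and}\qquad y\in J'\setminus(I'\cup J).
\]
Since $b\in I'$, we may replace $x$ by $x\vee b$ and assume that
$b\leq x$. Now $x,y\notin F_q$, whereas $x\vee y\in F_q$, because this
join lies in neither $I'$ nor~$J'$. Lemma~\ref{L:Small} gives $g\in F_q$
such that
\[
g\leq a\wedge(x\vee y),\qquad g\wedge x\in I,\qquad g\wedge y\in I.
\]
We have $g\notin F_p$ because $g\leq a\in J$, and $g\vee b\in F_p$
because $g\notin I$ and $b\notin J$. By \Stf\ for the filter $F_p$, there
is $w\in\set{x,y}$ such that
\[
w\vee b\in F_p\qquad\text{and}\qquad
(g\wedge(f\vee w))\vee b\in F_p\quad\text{for all }f\in F_p.
\]
Moreover, $w\in F_p$: if $w=x$, then $w=w\vee b$, and if $w=y$, then
$w\notin I\cup J$ by the choice of~$y$. Taking $f=w$, we obtain
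$(g\wedge w)\vee b\in F_p$. But $g\wedge w$ and $b$ both belong to the
ideal $I$, a contradiction.
\end{proof}

\section{The representation by the poset of points}\label{S:Main}

For $a\in L$, put
\[
\varphi(a)=\setm{p\in P_L}{a\in F_p}
=\setm{\seq{I,J}\in P_L}{a\notin I\text{ and }a\notin J}.
\]

\begin{lemma}\label{L:Emb}
This formula defines a lattice embedding $\varphi\colon L\to\Co(P_L)$,
which preserves the existing bounds.
\end{lemma}

\begin{proof}
The condition $a\notin I$ defines a lower set of $P_L$, and the condition
$a\notin J$ an upper set, so $\varphi(a)$ is convex. Each $F_p$ is a
proper filter, so $\varphi$ preserves meets and the existing bounds. If
$a\nleq b$, then $a$ belongs to a filter that is maximal with respect to
missing the ideal generated by~$b$. By Lemma~\ref{L:Two} this filter is
some $F_p$, and $p\in\varphi(a)\setminus\varphi(b)$. Hence $\varphi$ is
one-to-one.

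Since $\varphi$ is isotone, it remains to show that every
$p=\seq{I,J}\in\varphi(a\vee b)$ belongs to $\varphi(a)\vee\varphi(b)$.
We may assume that $p\notin\varphi(a)\cup\varphi(b)$. Then $a$ and $b$
lie in $I\cup J$ while $a\vee b$ does not. So, up to exchanging $a$ and
$b$, we have $a\in J\setminus I$ and $b\in I\setminus J$.
Lemma~\ref{L:Up} gives $q\in\varphi(a)$ with $p\utr q$. Applied to $p^*$,
with the roles of $a$ and $b$ exchanged, it gives $r\in\varphi(b)$ with
$p^*\utr r$. Thus
\begin{equation}\label{Eq:Between}
r^*\utr p\utr q,\qquad r^*\in\varphi(b),\qquad q\in\varphi(a),
\end{equation}
and therefore $p\in\varphi(a)\vee\varphi(b)$.
\end{proof}

We obtain the theorem of Semenova and Wehrung, with an additional bound.

\begin{theorem}\label{T:Main}
The following conditions on a lattice $L$ are equivalent:
\begin{enumerate}
\item $L$ is embeddable into $\Co(P)$ for some poset $P$;
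\item \St, \Ud, and \Bo\ hold in $L$;
\item for some poset $P$ there is an embedding $L\to\Co(P)$ preserving
the existing bounds, where, if $L$ is finite and $n=|\Ji(L)|$,
\[
|P|\leq\min\set{2n,\ 2n^2-5n+4}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Lemma~\ref{L:Nec}.

Assume (ii). Lemma~\ref{L:Emb} provides the embedding, with $P=P_L$. If
$L$ is finite, then it has at most $n$ irreducible filters, so
$|P_L|\leq2n$ by Lemma~\ref{L:Two}. This suffices for $n\geq3$, since
$2n^2-5n+4=2n+(2n-1)(n-3)+1$. For $n\leq2$, the lattice $L$ is a chain
with $n+1$ elements or the four-element Boolean lattice. In that case an
$n$-element antichain serves as $P$, and $n\leq2n^2-5n+4$.
\end{proof}

\section{Unfolding into a tree-like poset}\label{S:Tree}

Following \cite{SW1}, call a poset \emph{tree-like} if any two comparable
elements are linked by a finite chain of coverings and the undirected
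covering graph has no cycle. For $u,v\in\Ji(L)$, the
\emph{join-dependency} $u\DD v$ (see~\cite{FJN}) means that $u\neq v$ and
that, for some $b\in L$, we have $u\leq v\vee b$ but $u\nleq v'\vee b$
for all $v'<v$.

We deduce the next result from Section~\ref{S:Main} by passing to finite
sequences. This device is used in \cite[Section~7]{SW1}, where it is
credited to K.\,V.~Adaricheva~\cite{Ad}.

\begin{theorem}[{\cite[Theorem~7.7]{SW1}}]\label{T:Tree}
Every $L\in\SUB$ embeds, with its existing bounds preserved, into
$\Co(\Gamma)$ for a tree-like poset $\Gamma$ in which all intervals are
finite. If $L$ is finite and has no $\DD$-cycle, then $\Gamma$ can be
taken finite.
\end{theorem}

\begin{proof}
For points $p$ and $q$, write $p\to q$ if they are distinct and
comparable and, in case $L$ is finite, $(\min F_p)\DD(\min F_q)$. This
relation is invariant under taking mirror images.

The points of Lemma~\ref{L:Up} satisfy $p\to q$. Indeed, in the notation
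of that lemma, $a\in F_q\setminus F_p$, so $F_p\neq F_q$. If $L$ is
finite, then $v=\min F_q$ is minimal in $L\setminus I$. Hence
$v\vee b\in F_p$, whereas $v'\vee b\in I$ for all $v'<v$, and so
$(\min F_p)\DD v$. Consequently $p\to q$ and $p\to r^*$ in
\eqref{Eq:Between}.

Let $\Gamma$ be the set of all sequences $\alpha=\seq{p_0,\dots,p_k}$ of
points with $k\geq0$ and $p_0\to\dots\to p_k$, and put $e(\alpha)=p_k$.
Joining each sequence to its one-term extensions makes $\Gamma$ a
forest. For adjacent $\alpha$ and $\beta$, write $\alpha\prec\beta$ if
$e(\alpha)\tr e(\beta)$, where $\tr$ is the strict ordering. Each edge
receives exactly one direction, and $e$ increases strictly along directed
walks. So the reflexive and transitive closure of $\prec$ is a partial
ordering, for which $e\colon\Gamma\to P_L$ is isotone. A directed walk
from $\alpha$ to $\beta$ repeats no vertex, so it is the only path
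between them in the forest, and its vertices make up the interval
$[\alpha,\beta]$. Hence intervals are finite, $\prec$ is the covering
relation, and $\Gamma$ is tree-like.

As $e$ is isotone and onto, $\psi(a)=e^{-1}[\varphi(a)]$ defines a
one-to-one map $L\to\Co(\Gamma)$ that preserves meets and the existing
bounds. Let $\alpha\in\psi(a\vee b)$ lie outside $\psi(a)\cup\psi(b)$,
and take $q$ and $r^*$ as in \eqref{Eq:Between} for $p=e(\alpha)$. The
extensions of $\alpha$ by $q$ and by $r^*$ belong to
$\psi(a)\cup\psi(b)$, and $\alpha$ lies between them. So $\psi$ preserves
joins.

If $L$ is finite without $\DD$-cycle, then $P_L$ is finite and each
sequence in $\Gamma$ has at most $|\Ji(L)|$ terms, so $\Gamma$ is finite.
\end{proof}

\section{Optimality of the bound}\label{S:Sharp}

For $n=6$, the lattice constructed below is that of
\cite[Example~8.2]{SW1}. The alternation of sides in the proof is adapted
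from \cite[Section~10]{SW1}.

\begin{proposition}\label{P:Sharp}
For every $n\geq6$ there is a finite $L\in\SUB$ with $|\Ji(L)|=n$ such
that $|T|\geq2n$ whenever $L$ embeds into $\Co(T)$.
\end{proposition}

\begin{proof}
Partition an $n$-element set $X$ into three blocks $\set{a_i}\cup B_i$,
for $i<3$, with $a_i\notin B_i\neq\es$. Let $Q$ consist of two copies
$x^-$, $x^+$ of each $x\in X$, with the strict ordering given by
\[
b^-\tr a_i^-\ \text{ and }\ a_i^+\tr b^+\quad(b\in B_i),\qquad
x^-\tr y^+\quad(x,y\text{ in different blocks}).
\]
Exchanging the signs reverses this ordering, and so induces an
automorphism of $\Co(Q)$. Let $L$ be the sublattice of its fixed points.
Each antichain $\hat x=\set{x^-,x^+}$ belongs to $L$, and each member of
$L$ is a union of such sets. Hence $\Ji(L)=\setm{\hat x}{x\in X}$.
Furthermore,
\begin{equation}\label{Eq:Rel}
\hat a_i\leq\hat b\vee\hat a_j\qquad(b\in B_i,\ j\neq i).
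\end{equation}

Let $h\colon L\to\Co(T)$ be an embedding, and put $H_x=h(\hat x)$ and
$Z=h(\es)$. Then $H_x\cap H_y=Z$ for $x\neq y$, so the nonempty sets
$T_x=H_x\setminus Z$ are pairwise disjoint. We show that each has at
least two elements.

Let $t\in T_{a_i}$. By \eqref{Eq:Rel}, $H_b$ and $H_{a_j}$ are on
opposite sides of $t$ for all $b\in B_i$ and $j\neq i$. In particular, no
element of $Z$ is comparable with $t$, and all the $H_b$ with $b\in B_i$
are on the same side of~$t$. Call $t$ \emph{positive} if this is the
upper side, and \emph{negative} otherwise.

If $t$ is positive and $j\neq i$, then some $s\in T_{a_j}$ lies below
$t$, and $s$ is negative because $H_{a_i}$ has an element above it.
Dually, if $t$ is negative, then $T_{a_j}$ has a positive element.
Passing from $i$ through the other two indices and back to $i$ changes
the sign three times. So $T_{a_i}$ has a positive element $t$ and a
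negative element $t'$, and these are distinct.

For $b\in B_i$, choose $v,v'\in T_b$ with $t\tr v$ and $v'\tr t'$. If
$v=v'$, then $v\in H_{a_i}$ by convexity, whence $v\in Z$, a
contradiction. Thus $T_b$ also has at least two elements.
\end{proof}

As in \cite[Problem~5]{SW1}, let $\xi(n)$ be the least $m$ such that
posets with at most $m$ elements suffice to represent all finite members
of $\SUB$ with $n$ join-irreducible elements. Theorem~\ref{T:Main} and
Proposition~\ref{P:Sharp} give the following.

\begin{corollary}
For every positive integer $n$ we have $\xi(n)\leq2n$, with equality if
$n\geq6$.
\end{corollary}

We have not determined $\xi(3)$, $\xi(4)$, and $\xi(5)$.

\section{An open problem}\label{S:Problem}

Finite equational bases are also known for the lattices embeddable into
$\Co(P)$ with $P$ of length at most a given integer~\cite{SW2}, and for
those embeddable into products of lattices of convex subsets of
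chains~\cite{SW3}. We have not addressed these refinements.

\begin{problem}
Can the representation theorems of \cite{SW2,SW3} be given comparably
short proofs by selecting suitable subposets of $P_L$?
\end{problem}

\end{document}
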